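# Exact fluctuation-induced forces in the imperfect Bose gas between Dirichlet and Robin walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The layered imperfect Bose gas, which is the $n\to\infty$ limit of an $n$-component Bose gas with contact repulsion, is solved on films of size $\infty^{d-1}\times D$ with $2<d\le3$. Temperature, chemical potential, coupling, thickness, and the Robin parameters $0\le c_1,c_2\le\infty$ are arbitrary. Neither a classical nor a scaling limit is taken. The self-consistent potential is eliminated in favor of contour equations, which are shown to be necessary and sufficient. In the disordered bulk phase, the surface grand potential and the force across thick films are obtained in closed form from the static dielectric function of the bulk gas. For $d=3$ and close to condensation, the force is attractive at large $D$ for every pair of walls and decays as $e^{-2D/\xi}/[D\ln^2(D/\xi)]$. At strong coupling and low degeneracy it changes sign infinitely often as $D$ grows, even between identical Dirichlet walls.

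## I. Introduction

Walls that confine a Bose gas modify its thermal and quantum fluctuations and therefore exert a force on each other. For the ideal gas this Casimir force is well understood [1,2]. Diehl and Rutkevich [3] gave its full scaling functions, including quantum effects, for periodic, antiperiodic, Dirichlet, Neumann, and Robin boundary conditions.

With interactions, much less is known. The imperfect Bose gas has a uniform mean field and is solvable [4], but a uniform field cannot describe the density profile near a wall. Reference [3] therefore introduced a layered version of this model and identified it with the $n\to\infty$ limit of the $n$-component Bose gas. The layered model leads to a self-consistent Schrödinger equation, which was left unsolved. Results were instead transferred from its classical limit, the $O(\infty)$ $\phi^4$ model with Dirichlet walls.

For that classical model, Bray and Moore [5] found the critical half-space potential. Rutkevich and Diehl [6] obtained the $d=3$ half-space scattering data in the scaling limit, together with low-temperature asymptotics for films. The film scaling functions were computed numerically [7]; see Ref. [8] for a review.

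Here we treat the quantum model itself, at finite coupling, and go beyond this work in three ways.

(i) For all parameters and all pairs of Dirichlet, Neumann, or Robin walls, we reduce the problem to equations for two functions of a spectral variable. The force follows by one quadrature.

(ii) In the disordered phase we obtain the wall reflection amplitudes, the surface grand potential, and the force at large $D$ in closed form. This extends the ideal-gas Robin results of Ref. [3] to any coupling.

(iii) We determine the sign of the force at large $D$ and prove that it can oscillate. Oscillations were found earlier for ideal gases with a quartic term in the dispersion [9]. Here they are caused by the interaction alone.

The idea of trading the potential for spectral data is taken from Ref. [6] and from work on the Peierls problem [10]. We also use the Lax structure of the Garnier system and the equation for squared eigenfunctions [11], Milne's amplitude equation [12], and counting functions of the kind used for the Bethe ansatz [13]. Robin conditions are known to preserve the integrability of the nonlinear Schrödinger equation [14].

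Section II defines the model, Sec. III solves it for arbitrary $D$, Sec. IV treats thick films, and Sec. V summarizes. Two appendixes contain the sufficiency proof and the estimates for large $D$.

## II. The model and its boundary conditions

We set $\hbar^2/2m=1$, so that $\lambda_{\rm th}^2=4\pi\beta$, and denote the coupling by $u>0$. Let $H=-\partial_z^2+v(z)$ act on $[0,D]$ with

$$(\partial_z-c_1)\psi|_{z=0}=0=(\partial_z+c_2)\psi|_{z=D},\qquad 0\le c_j\le\infty .\tag{2.1}$$

A wall with $c_j=\infty$ is a Dirichlet wall. All others, including Neumann walls, are called Robin walls. Their number is $r$, and $\sum_{\rm R}$ and $\prod_{\rm R}$ run over them. The eigenvalues of $H$ are $\varepsilon_1<\varepsilon_2<\dots$, with real normalized eigenfunctions $\psi_\nu$.

Integration over the momenta parallel to the walls produces the functions

$$f(E)=\lambda_{\rm th}^{1-d}\,{\rm Li}_{\frac{d-1}{2}}(e^{-\beta E})\equiv\sum_{s\ge1}f_se^{-s\beta E},\qquad \omega(E)=-\int_E^\infty f,\qquad h=\frac u4 f .\tag{2.2}$$

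According to Sec. IV of Ref. [3], the grand potential per area and component is

$$\Omega=\max_v\Big\{\sum_\nu\omega(\varepsilon_\nu)-\frac1{2u}\int_0^D(v+\mu)^2dz\Big\}.\tag{2.3}$$

We take this as the definition of the model. The functional is strictly concave, coercive, and weakly upper semicontinuous on $\{v\in L^2:\varepsilon_1\ge0\}$, so it has a unique maximizer. Since $f(0+)=\infty$ for $d\le3$, the maximizer has $\varepsilon_1>0$. It is the only solution with $\varepsilon_1>0$ of

$$v=u\rho-\mu,\qquad \rho(z)=\sum_\nu f(\varepsilon_\nu)\psi_\nu(z)^2 ,\tag{2.4}$$

and it is smooth because $f$ decays exponentially.

The pressure $P=-\partial\Omega/\partial D$ is

$$P=\sum_\nu f(\varepsilon_\nu)\big[\psi_\nu'^2+(\varepsilon_\nu-v)\psi_\nu^2\big]+\frac u2\rho^2 .\tag{2.5}$$

Indeed, rescaling $z$ in Eq. (2.3) gives the average of the right-hand side over the film, and Eq. (2.4) makes that side independent of $z$.

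For the bulk, define

$$\rho_0(v)=\int\frac{dq}{2\pi}f(v+q^2),\qquad P_0(v)=\frac{(v+\mu)^2}{2u}+\int\frac{dq}{\pi}q^2f(v+q^2).\tag{2.6}$$

Integrals over $q$ or $k$ without limits extend over the real axis. For $\mu<\mu_c=u\rho_0(0)$, the bulk potential $v_b=\xi^{-2}$ solves $v_b+\mu=u\rho_0(v_b)$, which is the condition $P_0'(v_b)=0$. For $\mu\ge\mu_c$ one has $v_b=0$. The Casimir force per area is $\mathcal F=P-P_0(v_b)$, and $\beta D^d\mathcal F$ is the scaling function $\mathcal Y_{\infty,d}$ of Ref. [3].

## III. Exact solution for films of arbitrary thickness

### A. Elimination of the potential

Let $\varphi_j(z,E)$ solve $H\varphi=E\varphi$ with the boundary condition of wall $j$. It is normalized to have value 1 at a Robin wall and inward derivative 1 at a Dirichlet wall. With $W=\varphi_1'\varphi_2-\varphi_1\varphi_2'$, the diagonal Green's function is

$$G(z,E)=\frac{\varphi_1\varphi_2}{W}=\sum_\nu\frac{\psi_\nu^2}{\varepsilon_\nu-E}.$$

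We introduce

$$R(z,E)=1+\frac u2\sum_\nu\frac{f(\varepsilon_\nu)\psi_\nu(z)^2}{E-\varepsilon_\nu}.\tag{3.1}$$

Products of two solutions span the kernel of $\mathcal L=\partial_z^3-4(v-E)\partial_z-2v'$. Since $\mathcal L\psi_\nu^2=4(E-\varepsilon_\nu)(\psi_\nu^2)'$, self-consistency gives $\mathcal LR=2(u\rho-v)'=0$. Therefore

$$R=\frac{p_1\varphi_2^2+p_2\varphi_1^2}{W^2}-2MG ,\tag{3.2}$$

where $p_1,p_2,M$ depend only on $E$.

If wall 1 is a Robin wall, we find these coefficients with the functionals

$$By=\big[\tfrac12y''-c_1y'+(c_1^2+E-v)y\big]_{z=0},\qquad Cy=\big[y'-2c_1y\big]_{z=0}.$$

On a product of two solutions, $B(\varphi\tilde\varphi)=(\varphi'-c_1\varphi)(\tilde\varphi'-c_1\tilde\varphi)|_{z=0}$. Hence $B\varphi_1^2=BG=0$ and $B\varphi_2^2=W^2$. Further, $C\varphi_1^2=0$, $CG=-1$, and $C\varphi_2^2=-2W\varphi_2(0)$. To Eq. (3.1) we apply $B\psi_\nu^2=(E-\varepsilon_\nu)\psi_\nu(0)^2$ and $C\psi_\nu^2=0$. At a Dirichlet wall we use $R(0)=1$ and $R'(0)=0$ instead. Comparison of Eqs. (3.1) and (3.2) yields

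$$\begin{aligned}&\text{Robin:}&&p_1=E-E_1,\quad E_1=\tfrac u2\rho(0)-\mu-c_1^2,&&M=p_1G(0,E)-c_1;\\&\text{Dirichlet:}&&p_1=1,&&M=\varphi_2'(0)/\varphi_2(0).\end{aligned}\tag{3.3}$$

The mirror images of these formulas hold at wall 2, with the same function $M$.

Near an eigenvalue, $M\simeq w_\nu/(\varepsilon_\nu-E)$, where $w_\nu$ equals $p_1(\varepsilon_\nu)\psi_\nu(0)^2$ or $\psi_\nu'(0)^2$, respectively. Evaluating Eq. (2.5) at $z=0$ gives $P=\sum_\nu f(\varepsilon_\nu)w_\nu$.

For any $y$ in the kernel of $\mathcal L$, the quantity

$$I[y]=\tfrac12yy''-\tfrac14y'^2+(E-v)y^2$$

is independent of $z$. At a Robin wall it equals $y(0)By-(Cy)^2/4$. Computing $I[R]$ once from Eq. (3.2) and once from Eq. (3.1) at $z=0$, we obtain

$$Q\equiv\frac{p_1p_2}{W^2}-M^2=E+\mu+\frac u2\sum_\nu\frac{f(\varepsilon_\nu)w_\nu}{E-\varepsilon_\nu}.\tag{3.4}$$

The central step is to cancel the poles of $R$ against those of $G$:

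$$\tilde R\equiv R+2h(E)G=1+\frac u2\sum_\nu\frac{f(\varepsilon_\nu)-f(E)}{E-\varepsilon_\nu}\,\psi_\nu^2 .\tag{3.5}$$

This function is analytic for ${\rm Re}\,E>0$ and obeys $\mathcal L\tilde R=0$. Since $f$ decreases, $\tilde R\ge1$ for real $E>0$. Its invariant

$$F(E)\equiv I[\tilde R]=\frac{p_1p_2}{W^2}-(h-M)^2=Q+2hM-h^2\tag{3.6}$$

is thus analytic for ${\rm Re}\,E>0$ as well.

On rays off the real axis, and on arcs passing midway between eigenvalues, $M=O(|E|^{1/2})$. Equation (3.4) and the maximum principle then give

$$F=E+\mu+\frac{uP}{2E}+O(E^{-2})\tag{3.7}$$

in every sector $|\arg E|\le\theta<\pi/2$.

### B. The counting function

For real $E>0$, the amplitude $y=\tilde R^{1/2}$ satisfies $(H-E)y=-F/y^3$. At a Robin wall $C\tilde R=-2(c_1+h)$, which implies

$$y'(0)-c_1y(0)=-\frac{c_1+h}{y(0)}<0,\qquad p_1\tilde R(0,E)=F+(c_1+h)^2.\tag{3.8}$$

At a Dirichlet wall $y=1$. In Green's identity for $y$ and $\psi_1>0$, all boundary terms therefore have the same sign, and

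$$F\int\psi_1y^{-3}dz>(E-\varepsilon_1)\int\psi_1y\,dz .$$

Hence $F>0$ on $[\varepsilon_1,\infty)$. On the other hand, $F(0+)=-\infty$ because $h(0+)=\infty$. So $F$ has a largest real zero $E_0\in(0,\varepsilon_1)$. By Eq. (3.8), $p_j>0$ on $[E_0,\infty)$, and at Robin walls we can define $\kappa_j=(E_0-E_j)^{1/2}>0$.

Put $\Delta=(h-M)W/\sqrt{p_1p_2}$, so that $\Delta^2+FW^2/p_1p_2=1$. We integrate $\tilde R$ over the film, using Eq. (3.2) and two standard identities. The first is $\int G\,dz=-\dot W/W$, where the dot means $\partial_E$. The second states that $\int\varphi_2^2dz/W^2$ equals $\dot G(0,E)$ at a Robin wall and $\dot M$ at a Dirichlet wall. The result is

$$-\frac{2\sqrt{p_1p_2}}{W}\,\dot\Delta=\int_0^D\tilde R\,dz-2\dot h+\sum_{\rm R}\frac{c_j+h}{p_j}\equiv N>0\qquad(E\ge E_0).\tag{3.9}$$

Since $W>0$ below $\varepsilon_1$, $\Delta$ decreases strictly on $[E_0,\varepsilon_1]$, where $|\Delta|\le1$. It follows that $\Delta(E_0)=1$ and that the zero of $F$ at $E_0$ is simple.

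We may now write

$$E=E_0+k^2,\qquad F=k^2a(k)^2,\qquad\cos Z=\Delta,\qquad\sin Z=\frac{kaW}{\sqrt{p_1p_2}},\tag{3.10}$$

with $Z(0)=0$. On the real axis, $a$ is even and positive and $Z$ is odd. Equation (3.9) becomes $Z'(k)=N/a>0$. The eigenvalues $\varepsilon_\nu=E_0+k_\nu^2$ are therefore given by $Z(k_\nu)=\nu\pi$. We define $X$ and $\sigma$ by

$$X\equiv e^{2iZ}=\frac{h-M+ika}{h-M-ika}=e^{2ikD+2i\sigma(k)}\prod_{\rm R}b_j(k),\qquad b_j=\frac{\kappa_j+ik}{\kappa_j-ik},\tag{3.11}$$

with $\sigma(0)=0$.

### C. The contour equations

Let $\Gamma$ be the contour ${\rm Im}\,q=\max\{\eta,(|{\rm Re}\,q|-L)/3\}$, run from left to right, with $0<\eta<\sqrt{E_0}$. Let $\mathcal S$ be the closed region between $\Gamma$ and $-\Gamma$. We require that $a$ have no zero in $\mathcal S$. By Eq. (3.7), this holds for small $\eta$ and large $L$.

The function $\sigma$ is then analytic in $\mathcal S$. To see this, note that the two analytic functions $(h-M\pm ika)W$ have the product $p_1p_2$. Thus $X$ can vanish or diverge only at $\pm i\kappa_j$. At $k=i\kappa_j$ one has $M=-c_j$, so $h-M-ika>0$. The zeros and poles of $X$ are therefore exactly those of $\prod_{\rm R}b_j$.

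The standard large-$k$ asymptotics of $\varphi_j$ give $e^{i\sigma}=1+O(1/k)$. Together with $k_\nu=(\nu-r/2)\pi/D+O(1/\nu)$, this shows that $\sigma=O(1/k)$. In particular, $X$ decays exponentially along $\Gamma$.

**Result 1.** *Let*

$$g(q)=h(E_0+q^2)+\frac{2iq\,a(q)X(q)}{1-X(q)},\tag{3.12}$$

*with $X$ expressed through $\sigma$ by Eq. (3.11). For all $\beta,u,D>0$, all real $\mu$, and $k$ inside $\mathcal S$,*

$$a(k)=1+\frac1\pi\int_\Gamma\frac{g(q)\,dq}{k^2-q^2},\tag{3.13a}$$

$$\sigma(k)=\frac k\pi\int_\Gamma\frac{dq}{k^2-q^2}\ln\frac{a(q)}{1-X(q)},\tag{3.13b}$$

$$E_0+\mu=\frac2\pi\int_\Gamma g\,dq,\tag{3.13c}$$

$$c_j=\kappa_j-\frac{\kappa_j}\pi\int_\Gamma\frac{g(q)\,dq}{\kappa_j^2+q^2}\qquad\text{(Robin walls)}.\tag{3.13d}$$

*The logarithm vanishes at the ends of $\Gamma$, and in the last equation $\Gamma$ passes below $i\kappa_j$. The pressure and the particle number per area are*

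$$P=\frac{(E_0+\mu)^2}{2u}+\frac4{\pi u}\int_\Gamma q^2g\,dq,\tag{3.14}$$

$$u\mathcal N=(E_0+\mu)D+2\sum_{\rm R}(\kappa_j-c_j)-\frac2\pi\int_\Gamma\ln\frac a{1-X}\,dq .\tag{3.15}$$

*Conversely, every regular solution of Eqs. (3.13), as defined in Appendix A, is the one that belongs to the maximizer (2.3).*

To derive Eq. (3.13a), solve Eq. (3.11) for $M$. This gives

$$M-iq=g+iq(a-1).$$

The left-hand side is analytic above $\Gamma$ and is $O(1/q)$ there. Its integral against $1/(q^2-k^2)$ thus vanishes for $k$ inside $\mathcal S$. For an odd integrand, $\int_\Gamma$ equals $-\pi i$ times the sum of the residues in $\mathcal S$. The term $iq(a-1)$ therefore contributes $\pi[a(k)-1]$, and Eq. (3.13a) follows.

For $k$ above $\Gamma$, the term $iq(a-1)$ contributes nothing. The same integral then shows that the right-hand side of Eq. (3.13a) equals $M/ik$. Setting $k=i\kappa_j$ gives Eq. (3.13d).

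Next, Eqs. (3.10) and (3.11) imply

$$U(k)\equiv\frac{-2ikWe^{ikD}}{\prod_{\rm R}(\kappa_j-ik)}=\frac{e^{-i\sigma}(1-X)}{a}.\tag{3.16}$$

The function $U$ is analytic and nonzero for ${\rm Im}\,k>0$, and $U=1+O(1/k)$ above $\Gamma$. Hence $\int_\Gamma dq\,\ln U/(q^2-k^2)=0$ for $k$ inside $\mathcal S$. Evaluating the odd term $-i\sigma$ by residues gives Eq. (3.13b).

Equations (3.13c) and (3.14) follow by expanding Eq. (3.13a) to order $k^{-4}$ and comparing $k^2a^2$ with Eq. (3.7). Equation (3.15) follows by comparing the $1/k$ term of $Z$ with the eigenvalue asymptotics

$$k_\nu D=\Big(\nu-\frac r2\Big)\pi+\frac1{k_\nu}\Big[\sum_{\rm R}c_j+\frac12\int_0^D(v-E_0)\,dz\Big]+o(1/\nu)$$

and using $u\mathcal N=\int(v+\mu)\,dz$. The converse is proved in Appendix A.

## IV. Thick films in the disordered phase

### A. Reflection amplitudes and the force

Throughout this section $\mu<\mu_c$. If $X$ is dropped, Eqs. (3.13) can be solved explicitly. Equation (3.13c) gives $E_0=v_b$, and $a$ becomes

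$$\begin{aligned}A(k)&=1+\frac u2\int\frac{dq}{2\pi}\frac{f(v_b+q^2)-f(v_b+k^2)}{k^2-q^2}\\&=1+\frac{u}{2\sqrt\pi\,k}\sum_sf_se^{-s\beta v_b}\,{\rm Daw}\big(\sqrt{s\beta}\,k\big).\end{aligned}\tag{4.1}$$

Here ${\rm Daw}(x)=e^{-x^2}\int_0^xe^{t^2}dt$ is Dawson's integral. One has $A(k)=1+u\chi(2k)$, where $\chi$ is the static density response of the ideal gas. Thus $A$ is the dielectric function of the bulk gas.

The function $A$ is analytic for $|{\rm Im}\,k|<1/\xi$. It satisfies $A\ge1$ on the real axis and on the imaginary segment of this strip. Its Wiener–Hopf factor

$$A_+(k)=\exp\int\frac{dq}{2\pi i}\frac{\ln A(q)}{q-k}\tag{4.2}$$

is analytic and nonzero for ${\rm Im}\,k>0$. Equation (3.13b) gives $e^{i\sigma}=A_+^2/A$.

Equation (3.13d) becomes $c_j=c(\kappa_j)$, with

$$c(\kappa)=\kappa-\frac1\pi\int\frac{\kappa\,h(v_b+q^2)}{\kappa^2+q^2}\,dq .\tag{4.3}$$

The integral is a Poisson average of a function that decreases in $|q|$. Hence $c'(\kappa)\ge1$ and $c(0+)<0$, so the root $\kappa_j>0$ is unique. From now on $\kappa_j$ denotes this root. The quantization condition becomes $S_1S_2e^{2ikD}=1$, with the reflection amplitudes

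$$S_j(k)=b_j(k)\,\frac{A_+(k)^2}{A(k)},\tag{4.4}$$

where $b_j=1$ for a Dirichlet wall.

Let $\eta_*$ be the half-width of the largest strip $|{\rm Im}\,k|<\eta_*\le1/\xi$ that contains no zero of $A$. Appendix B controls the neglected terms and establishes the following.

**Result 2.** *For every $\eta<\eta_*$ and sufficiently large $L$, as $D\to\infty$,*

$$\mathcal F=\frac{8i}{\pi u}\int_\Gamma dq\;q^3\,\frac{A_+(q)^4}{A(q)}\,b_1(q)\,b_2(q)\,e^{2iqD}+O(e^{-4\eta D}).\tag{4.5}$$

No expansion in $u$ is involved.

### B. The surface grand potential

**Result 3.** *As $D\to\infty$, $\Omega+P_0(v_b)D\to\Omega_s(c_1)+\Omega_s(c_2)$, where*

$$\Omega_s(\infty)=-\frac{\omega(v_b)}4+\frac2{\pi u}\int dq\;q^2\,(A\ln A-A+1),\tag{4.6}$$

$$\begin{aligned}\Omega_s(c)=\Omega_s(\infty)+\frac2u\Big[&\frac{(\kappa-c)^2(2\kappa+c)}3-(\kappa-c)(v_b+\mu)\\&-\frac2\pi\int dq\;q\,h(v_b+q^2)\arctan\frac q\kappa\Big],\end{aligned}\tag{4.7}$$

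*and $\kappa$ solves $c(\kappa)=c$.*

By Eq. (3.15) and Appendix B, the excess particle number per wall tends to

$$\mathcal N_s=\frac2u(\kappa-c)-\frac1{\pi u}\int\ln A\,dq,\tag{4.8}$$

where the first term is absent for a Dirichlet wall. The convergence is locally uniform in $\mu$. Appendix B also shows that $\Omega+P_0(v_b)D\to0$ uniformly in $D\ge1$ as $\mu\to-\infty$. Expressions (4.6) and (4.7) vanish in that limit, so it suffices to verify $\partial_\mu\Omega_s=-\mathcal N_s$.

Applying ${\rm Daw}'=1-2x\,{\rm Daw}$ and $\int dx\,{\rm Daw}(x)/x=\pi^{3/2}/2$ to Eq. (4.1) term by term, one finds

$$\frac{\partial A}{\partial v_b}=\frac{(kA)'-A(0)}{2k^2},\qquad\int(A-1)\,dk=\pi h(v_b),\qquad\frac{d\mu}{dv_b}=-A(0).$$

Integration by parts gives $\int(qA)'\ln A\,dq=\int(A-1)\,dq$. Therefore

$$\frac{d\Omega_s(\infty)}{dv_b}=-\frac{f(v_b)}4+\frac1{\pi u}\int\big[(qA)'-A(0)\big]\ln A\,dq=-\frac{A(0)}{\pi u}\int\ln A\,dq,$$

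which is the required relation for a Dirichlet wall.

In the square bracket of Eq. (4.7), treat $\kappa$, $v_b$, and $\mu$ as independent. The derivatives with respect to $\kappa$ and $v_b$ vanish by Eq. (4.3) and the bulk equation $v_b+\mu=(2/\pi)\int h\,dq$. The derivative with respect to $\mu$ is $-(\kappa-c)$. This completes the proof.

For $u\to0$, Eqs. (4.6) and (4.7) reduce to the ideal-gas surface potentials of Ref. [3].

### C. Oscillatory decay

Suppose that $\eta_*<1/\xi$. Since $A\to1$ at infinity, $A$ has finitely many zeros on the line ${\rm Im}\,q=\eta_*$. None of them lies on the imaginary axis. The remaining factors in Eq. (4.5) are analytic and nonzero at these points. Moving $\Gamma$ across them gives

$$\mathcal F=D^{m-1}e^{-2\eta_*D}\,[T(D)+o(1)],$$

where $m$ is their highest multiplicity. The function $T$ is a nonzero real trigonometric polynomial without constant term. Consequently, *the force changes sign infinitely often as $D\to\infty$, for every pair of walls.*

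For a single pair of simple zeros $q_*$ and $-\bar q_*$, the leading term is

$$-\frac{32}u\,{\rm Re}\Big[\frac{q_*^3A_+(q_*)^4\,b_1(q_*)b_2(q_*)}{A'(q_*)}\,e^{2iq_*D}\Big].\tag{4.9}$$

This case does occur. Fix any value $\theta>0$ of $\beta u\rho_0(v_b)$ and let $\beta v_b\to\infty$. This is a limit of low degeneracy and strong coupling. Only the term $s=1$ of Eq. (4.1) survives, and

$$A(x/\sqrt\beta)\to1+\theta\int_0^1e^{-x^2(1-t^2)}dt$$

locally uniformly in complex $x$.

The limit is a nonconstant entire function of $x^2$ of order at most one, and it tends to 1 as $x^2\to+\infty$. If it had no zero, Hadamard's theorem would make it an exponential of a linear function of $x^2$, which is impossible. By Hurwitz's theorem, $A$ thus has a zero with $\sqrt\beta\,k$ bounded. Since $\sqrt\beta/\xi\to\infty$, we have $\eta_*<1/\xi$ for all sufficiently large $\beta v_b$.

The mechanism is the one behind the Fisher–Widom crossover in classical fluids [15].

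### D. Monotonic decay and the critical region for $d=3$

For $d=3$, the function $f(E)+\lambda_{\rm th}^{-2}\ln E$ is analytic at $E=0$. Hence

$$A(k)=1+\gamma\,\frac{\arctan k\xi}{k}+A_{\rm reg}(k),\qquad\gamma=\frac u{2\lambda_{\rm th}^2},\tag{4.10}$$

where $A_{\rm reg}$ is analytic at $k=\pm i/\xi$ and stays bounded for small $k$ and $1/\xi$.

Assume that $A$ has no zero in the closed strip $|{\rm Im}\,k|\le1/\xi$. This holds in at least two regimes.

The first is weak coupling at fixed $\xi$, because ${\rm Re}\,\chi$ is bounded below in the strip.

The second is the vicinity of $\mu_c$, at any coupling. Otherwise there would be a sequence of zeros with $\xi\to\infty$. It cannot accumulate at $k=0$, where the arctangent term diverges at least as fast as ${\rm const}/(|k|+1/\xi)$. Nor can it accumulate at a nonzero real point or at infinity, where the limit of $A$ is at least 1.

Under this assumption we wrap $\Gamma$ around the cut $q=iy$, $y>1/\xi$. On its right rim, ${\rm Im}\,A=-\pi\gamma/2y$. For small $\delta>0$, Eq. (4.5) becomes

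$$\beta\mathcal F=-\frac1\pi\int_{1/\xi}^{1/\xi+\delta}dy\;y^2\,\frac{A_+(iy)^4\,b_1(iy)b_2(iy)}{|A(iy)|^2}\,e^{-2yD}+O\big(e^{-2(1/\xi+\delta)D}\big).\tag{4.11}$$

At the branch point, $|A(iy)|\simeq\frac12\gamma\xi\,|\ln(y\xi-1)|$. If all $\kappa_j\ne1/\xi$, it follows that

$$\beta\mathcal F\simeq-\frac{2A_+(i/\xi)^4}{\pi\gamma^2\xi^4}\,\prod_{\rm R}\frac{\kappa_j\xi-1}{\kappa_j\xi+1}\;\frac{e^{-2D/\xi}}{D\ln^2(D/\xi)} .\tag{4.12}$$

Any $u>0$ thus suppresses the ideal-gas decay $e^{-2D/\xi}/D$ by a squared logarithm.

Set $c_*=c(1/\xi)$. For $c_j\ne c_*$, *the force is repulsive at large $D$ if $c_*$ lies between $c_1$ and $c_2$, and attractive otherwise.* For $u\to0$ one has $c_*\to1/\xi$, so a Dirichlet and a Neumann wall repel, as in the ideal gas. For $\xi\to\infty$ at fixed $u$, Eq. (4.3) gives $c_*=-\gamma\ln(\xi/\lambda_{\rm th})+O(1)$. Close to condensation, all pairs of walls therefore attract.

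Equation (4.10) also shows how the classical theory emerges. In the critical region the arctangent term dominates. Then $|A_+|^{-1}\propto(k/\arctan k\xi)^{1/2}$, which is the half-space scattering amplitude found in Ref. [6].

The leading quantum correction follows from $A(0)=1+u\beta\lambda_{\rm th}^{-3}{\rm Li}_{1/2}(e^{-\beta v_b})$. For $|k|,1/\xi\ll1/\lambda_{\rm th}$ it gives

$$A_{\rm reg}\simeq\zeta(1/2)\,\gamma\lambda_{\rm th}/2\pi .$$

At fixed $\gamma$, that is, at fixed $\phi^4$ coupling, the amplitude in Eq. (4.12) thus changes at first order in $\lambda_{\rm th}$. For the interacting gas, quantum corrections are not exponentially small, contrary to what is stated in Sec. IV of Ref. [3].

## V. Summary and conclusions

*(i) Arbitrary thickness.* The layered imperfect Bose gas between Dirichlet or Robin walls is equivalent to Eqs. (3.13), which contain neither the potential nor its eigenfunctions. They hold on both sides of the bulk transition. Through Eq. (3.14) they determine the Casimir scaling function with its full dependence on $D/\lambda_{\rm th}$, $\mu$, the coupling, $c_1D$, and $c_2D$.

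*(ii) Thick films.* For $\mu<\mu_c$, the bulk dielectric function determines the nonlinear wall problem. The reflection amplitudes, the force, and the surface grand potential are given by Eqs. (4.4)–(4.7). The force oscillates if $A$ has a zero closer to the real axis than its branch point. For $d=3$, if $A$ has no zero that close or equally close, the force is given by Eq. (4.11).

At finite $D$, Eqs. (3.13) remain nonlinear, and we have not solved them in closed form. We have also not extracted the large-$D$ asymptotics for $\mu\ge\mu_c$, where the contour is pinched. Attractive walls and dimensions $d>3$, where the film itself can condense, are not covered.

## Appendix A: Sufficiency of the contour equations

We call a solution of Eqs. (3.13) *regular* if the following conditions hold.

- $E_0>\eta^2$ and $\kappa_j>\eta$.
- $a$ and $\sigma$ are analytic on $\mathcal S$ and real on the real axis, and $a\neq0$.
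- $a-1=O(k^{-2})$ and $\sigma=O(1/k)$.
- $Z=kD+\sigma+\sum_{\rm R}\arctan(k/\kappa_j)$ has $Z'>0$ on the real axis, and $|X|<1$ for ${\rm Im}\,k>0$ in $\mathcal S$.

By Sec. III, the physical solution is regular for small $\eta$ and large $L$.

Given a regular solution, put $p_j=k^2+\kappa_j^2$ at Robin walls and $p_j=1$ otherwise. For $k$ above $\Gamma$, define $M/ik$ and $i\ln U$ by the right-hand sides of Eqs. (3.13a) and (3.13b). Define $W$ by the first equality in Eq. (3.16). By the Plemelj formulas, these functions continue into $\mathcal S$ as

$$M=h-ka\cot Z,\qquad W=\sqrt{p_1p_2}\,\frac{\sin Z}{ka}.$$

Both are even in $k$. Thus $M$ is meromorphic and $W$ is entire in $E$, and Eq. (3.6) holds with $F=k^2a^2$. The poles of $M$ and the zeros of $W$ lie at $Z(k_\nu)=\nu\pi$, and $w_\nu=2k_\nu^2a/Z'>0$. Equation (3.13b) gives

$$\sqrt{\varepsilon_\nu}=\Big(\nu-\frac r2\Big)\frac\pi D+\frac{\rm const}\nu+O(\nu^{-2}),\qquad w_\nu=\frac{2\varepsilon_\nu}D\big[1+O(\nu^{-2})\big].\tag{A1}$$

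We now use the Gelfand–Levitan theorem [16]. For distinct $\varepsilon_\nu$ and positive $w_\nu$ obeying Eq. (A1), it provides an operator $H$ with real $v\in L^2$, $r$ Robin ends, and eigenvalues $\varepsilon_\nu$. Its eigenfunctions satisfy $\psi_\nu(0)^2=w_\nu/p_1(\varepsilon_\nu)$ if wall 1 is a Robin wall, and $\psi_\nu'(0)^2=w_\nu$ otherwise.

The Wronskian of this operator equals $W$. Both are entire of order $1/2$, with the same zeros and the same asymptotics as $E\to-\infty$.

At a Robin wall, $(M+c_1)/p_1$ is regular at $E_1$ by Eq. (3.13d). It has the same poles and residues as $G(0,E)$, and both tend to zero on circles passing midway between eigenvalues. They therefore coincide. The expansion $G(0,-y^2)=1/y-c_1/y^2+o(y^{-2})$ then identifies the Robin parameter as $c_1$. At a Dirichlet wall, $M-\varphi_2'(0)/\varphi_2(0)$ is entire, is $O(|E|^{1/2})$, and tends to zero as $E\to-\infty$. Hence it vanishes.

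The same arguments apply at wall 2. Indeed, $w_\nu^2\dot W^2=p_1p_2$ by Eq. (3.6), while the product of the boundary values of $\psi_\nu$ at the two walls is $-1/\dot W$. (At a Dirichlet wall the boundary value means the inward derivative.) So $w_\nu$ plays the same role at both walls.

Now define $R$ by Eq. (3.2). It solves $\mathcal LR=0$ and is determined by its data at $z=0$. At a Robin wall these are

$$BR=p_1,\qquad CR=-2c_1,\qquad R(0)=(Q+c_1^2)/p_1.$$

At a Dirichlet wall they are $R=1$, $R'=0$, and $I[R]=Q$. Since $Q=F-2hM+h^2$ and $F$ is regular, $Q$ has the residue $\frac u2f(\varepsilon_\nu)w_\nu$ at $\varepsilon_\nu$. So $R$ has only simple poles, with residues $\frac u2f(\varepsilon_\nu)\psi_\nu^2$.

On the large circles, $\varphi_j$, $W$, and $M$ approach their free forms, for which Eq. (3.2) gives $R=1$. Hence Eq. (3.1) holds, and $\mathcal LR=0$ implies that $u\rho-v$ is constant. This constant is the $O(1)$ term of $Q$, which equals $\mu$ by Eq. (3.13c). Thus $v$ solves Eq. (2.4) with $\varepsilon_1>E_0>0$, and it is the unique maximizer. Its functions $M$ and $W$ are the ones constructed above, so they return the given $E_0$, $\kappa_j$, $a$, and $\sigma$.

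## Appendix B: Estimates for thick films

In this appendix, $K$ and $\delta$ denote positive constants that are independent of $D\ge1$ and locally uniform in $\mu<\mu_c$. Norms are $L^2$ norms, and $\rho_b=\rho_0(v_b)$.

**1. Bounds on the potential.** Let $\rho^0$ be the density for the constant potential $v_b$. It lies between the Dirichlet and Neumann profiles of the ideal gas, so $\|\rho^0-\rho_b\|\le K$. Concavity gives $\int(\rho-\rho^0)(v-v_b)\,dz\le0$. Since $v-v_b=u(\rho-\rho_b)$, it follows that

$$\|v-v_b\|\le u\|\rho^0-\rho_b\|\le K .\tag{B1}$$

Concavity also shows that $\Omega$ exceeds the value of the functional at $v_b$ by at most $\frac u2\|\rho^0-\rho_b\|^2$. That value differs from $-P_0(v_b)D$ by at most $|\omega(v_b)|$, as one sees by comparing the Dirichlet and Neumann sums with the integral. Both errors vanish uniformly in $D$ as $\mu\to-\infty$, which was used in Sec. IV B.

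Suppose that $\varepsilon_1\le v_b/2$. Then $\int(v-v_b)\psi_1^2dz\le-v_b/2$, and Eq. (B1) gives $\|\psi_1^2\|\ge v_b/2K$. The same integral is at least $u[f(\varepsilon_1)\|\psi_1^2\|^2-\rho_b]$. Hence $f(\varepsilon_1)$ is bounded, and $\varepsilon_1\ge\delta$ in all cases.

Because $v\ge-\mu$, comparison with the Neumann problem bounds the heat kernel for $t\le1$. The gap extends the bound to all $t$:

$$e^{-tH}(z,z)\le Kt^{-1/2}e^{-\delta t/2}.$$

Consequently $\rho$ and $v$ are bounded uniformly in $D$. So is $P$, by the average of Eq. (2.5) over the film.

**2. Convergence of $F$.** By Eq. (B1), there are points $z_D$ in the middle third of the film such that $\int_{|z-z_D|<\sqrt D}(v-v_b)^2dz\to0$. Near $z_D$, the Feynman–Kac formula gives $e^{-tH}(z,z)\to e^{-tv_b}/\sqrt{4\pi t}$. Equation (3.5) can be written as

$$\tilde R=1+\frac u2\sum_sf_s\int_0^{s\beta}dt\;e^{-tE}\,e^{-(s\beta-t)H}(z,z).$$

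Dominated convergence then gives $\tilde R\to A(\sqrt{E-v_b})$ near $z_D$. The function $\tilde R$ is a quadratic form in a fundamental system of solutions normalized at $z_D$, and this system converges too. So the coefficients of the form converge, and $F\to(E-v_b)A^2$ for ${\rm Re}\,E>0$.

Consider a sector $|\arg(E-\delta')|\le\theta<\pi/2$ with $0<\delta'<\delta$. On its boundary, $Q-E$ is uniformly bounded by Eq. (3.4), since $w_\nu>0$ and $P\le K$. There we also have $|M|\le K(1+|E|)^{1/2}$. By the maximum principle, $F-E$ is uniformly bounded throughout the sector.

The theorems of Vitali and Hurwitz now give $E_0\to v_b$, and $a\to A$ uniformly on $\mathcal S$, for any $\eta<\eta_*$ and large $L$. In particular, $\Gamma$ can be chosen independently of $D$. By Eqs. (3.3) and (3.8), the $\kappa_j$ stay bounded and bounded away from zero.

**3. Smallness of $X$.** On $\Gamma$, the distance of $E$ from the spectrum is at least $\delta(1+|k|^2)$. The quantity $1/W$ is the Green's function from one wall to the other, with a normal derivative at each Dirichlet wall. Since $v$ is bounded, the Combes–Thomas estimate [17] on the exponential decay of resolvents gives

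$$\Big|\frac X{(1-X)^2}\Big|=\Big|\frac{p_1p_2}{4FW^2}\Big|\le Ke^{-\delta(1+|k|)D}.$$

For large $D$, $X$ is thus either very small or very large at each point of $\Gamma$. Since $\Gamma$ is connected and $X\to0$ at its ends, $X$ is small on all of $\Gamma$.

Equation (3.13b) then shows that $\sigma$ is uniformly bounded on a slightly lower contour. There $|X|\le Ke^{-2D\,{\rm Im}\,k}$. As $\eta<\eta_*$ was arbitrary, such lowerings cost nothing.

**4. The error term.** All terms in the integrals (3.13) that contain $X$ are now $O(\epsilon)$, with $\epsilon=e^{-2\eta D}$. In Eq. (3.13d) the factor $b_j$ cancels the pole at $i\kappa_j$, so this part of the integral may be taken along the same contour.

The function $v-u\rho_0(v)$ has derivative at least 1, and so does $c(\kappa)$. Hence $E_0$ and $\kappa_j$ differ from their values in Sec. IV A by $O(\epsilon)$. Equations (3.13a) and (3.13b) then give

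$$a=A\,[1+O(\epsilon)],\qquad X=e^{2ikD}\,[S_1S_2+O(\epsilon)]$$

on a slightly lower contour. Inserted in Eq. (3.15), these estimates yield Eq. (4.8).

Finally, Eq. (3.14) reads

$$\mathcal F=P_0(E_0)-P_0(v_b)+\frac{8i}{\pi u}\int_\Gamma\frac{q^3aX}{1-X}\,dq .$$

The difference of the first two terms is $O(\epsilon^2)$ because $P_0'(v_b)=0$. Replacing $aX/(1-X)$ by $AS_1S_2e^{2iqD}$ also costs $O(\epsilon^2)$. This proves Eq. (4.5).

## References

[1] P. A. Martin and V. A. Zagrebnov, Europhys. Lett. **73**, 15 (2006).

[2] A. Gambassi and S. Dietrich, Europhys. Lett. **74**, 754 (2006).

[3] H. W. Diehl and S. B. Rutkevich, Phys. Rev. E **95**, 062112 (2017), arXiv:1704.00507.

[4] M. Napiórkowski and J. Piasecki, arXiv:1111.4922; M. Napiórkowski, P. Jakubczyk, and K. Nowak, arXiv:1305.4643.

[5] A. J. Bray and M. A. Moore, J. Phys. A **10**, 1927 (1977).

[6] S. B. Rutkevich and H. W. Diehl, Phys. Rev. E **91**, 062114 (2015), arXiv:1503.01263.

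[7] H. W. Diehl, D. Grüneberg, M. Hasenbusch, A. Hucht, S. B. Rutkevich, and F. M. Schmidt, arXiv:1205.6613 and arXiv:1402.3510; D. Dantchev, J. Bergknoff, and J. Rudnick, arXiv:1210.1452.

[8] D. M. Dantchev and S. Dietrich, Phys. Rep. **1005**, 1 (2023).

[9] M. Pruszczyk and P. Jakubczyk, arXiv:2211.06035.

[10] E. D. Belokolos, Proc. Inst. Math. NAS Ukraine **43**, 273 (2002), and references therein.

[11] R. Garnier, Rend. Circ. Mat. Palermo **43**, 155 (1919); I. M. Gelfand and L. A. Dikii, Russ. Math. Surv. **30**(5), 77 (1975).

[12] W. E. Milne, Phys. Rev. **35**, 863 (1930).

[13] A. Klümper, M. T. Batchelor, and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Phys. Rev. Lett. **69**, 2313 (1992).

[14] E. K. Sklyanin, Funct. Anal. Appl. **21**, 164 (1987).

[15] M. E. Fisher and B. Widom, J. Chem. Phys. **50**, 3756 (1969).

[16] B. M. Levitan and M. G. Gasymov, Russ. Math. Surv. **19**(2), 1 (1964); G. Freiling and V. Yurko, *Inverse Sturm–Liouville Problems and Their Applications* (Nova Science, 2001), Chap. 1.

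[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
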